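\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollaryD}{Corollary D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{On the marginals of SRB measures of coupled cat map lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

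\begin{abstract}
The SRB measure of a lattice of weakly coupled Arnold cat maps is typically singular, while its marginals on a few sites are expected to be absolutely continuous. Bonetto, Kupiainen and Lebowitz proved this for one site. We prove it for every finite set of sites. Under an explicit algebraic condition, which holds for an open and dense set of small analytic couplings of finite range, all finite-dimensional marginals of the infinite-volume SRB measure are equivalent to the Lebesgue measure. On finite lattices we find the exact threshold: for a generic coupling, every projection to $m$ coordinates is absolutely continuous if $m$ is smaller than the dimension of the SRB measure, and preserves this dimension otherwise. We also show that for no $k$ does the absolute continuity of all $k$-site marginals imply that of all marginals.
\end{abstract}

\maketitle

\section{Introduction and statements}\label{sec:intro}

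A lattice of coupled cat maps is a dynamical system
\begin{equation}\label{f}
f(x)_i = Ax_i + g\big((x_{i+j})_{j\in U}\big), \qquad x=(x_i)_{i\in V}\in M_V=(\T^2)^V.
\end{equation}
Here $\T=\R/\Z$, the matrix $A\in SL(2,\Z)$ has eigenvalues $\lambda>1$ and $\lambda^{-1}$, the finite set $U\subset\Z^d$ contains $0$ and its $2d$ nearest neighbours, and the coupling $g:(\T^2)^U\to\R^2$ is small and real analytic. The lattice $V$ is either $\Z^d$ or $V_L=(\Z/L\Z)^d$ with $L>\diam U$. In the latter case we put $N=L^d$. Then $f$ is a transitive Anosov diffeomorphism of $\T^{2N}$, and we denote its Sinai--Ruelle--Bowen (SRB) measure by $\mu_L$.

Identifying $M_{V_L}$ with the set of $L$-periodic configurations in $M_{\Z^d}$, we let $\mu$ be any weak limit point of $\mu_L$ as $L\to\infty$. The study of such infinite-volume measures began with Bunimovich and Sinai \cite{BS}. For sufficiently small couplings the limit is known to exist \cite{JP,BFG,BKL}, but we will not need this fact.

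The system \eqref{f} serves as a model for nonequilibrium stationary states of many interacting particles. In deterministic models these states are SRB measures, and they are usually singular, as proved for the thermostatted Lorentz gas in \cite{CELS}. Macroscopic observables, however, depend only on the distributions of a few particles. Bonetto, Kupiainen and Lebowitz \cite[Section~1]{BKL} formulated the expectation that the one- and two-particle distributions are absolutely continuous, and proposed \eqref{f} as a test case. They proved that the marginal on \emph{one} site is absolutely continuous unless every unstable manifold is a product of curves lying in the individual tori. To our knowledge, the case of two or more sites has remained open.

Several related results are known. For billiards, projections transverse to the unstable curves have continuous densities \cite{BCKL,CK}. Sauer and Yorke \cite{SY} and Hunt and Kaloshin \cite{HK} extended Marstrand's projection theorem to typical smooth observables, and J\"arvenp\"a\"a and J\"arvenp\"a\"a \cite{JJ} applied projection theorems to lattices of expanding maps. A theorem about typical observables says nothing about a marginal of a given system, since the projection is prescribed. Prescribed projections were treated by Ledrappier and Lindenstrauss \cite{LL} for geodesic flows on surfaces, and recently by Algom, Rodriguez Hertz and Wang \cite{ARW} for planar self-conformal and self-affine measures.

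In this paper we settle the problem for marginals of every order and generic couplings of finite range. On finite lattices we also determine how many coordinates one can observe before the singularity of $\mu_L$ appears. The projections are fixed throughout, and only the local, translation invariant interaction is generic.

\begin{definition}
Fix $r_0>0$. Let $\BB$ be the Banach space of functions $g:(\T^2)^U\to\R^2$ with $\sum_k|\hat g(k)|e^{r_0|k|}<\infty$, and let
\[
\GG=\{g\in\BB:\|g\|_{C^2}<\varepsilon_0\},
\]
where $\varepsilon_0>0$ is a small constant depending only on $A$ and $U$. A subset of $\GG$ is \emph{thin} if it is the zero set of a real analytic function on $\GG$ which does not vanish identically.
\end{definition}

Since $\GG$ is convex, thin sets are closed and nowhere dense. A countable union of thin sets is meagre, and it meets every segment starting outside it in an at most countable set.

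For $g\in\GG$ the equation $o=Ao+g(o,\dots,o)$ has a unique solution $o\in\R^2$, which depends analytically on $g$. The corresponding constant configuration, also denoted by $o$, is a fixed point of $f$.

\begin{definition}
Let $D_jg$ be the derivative of $g$ with respect to the site $j$. We define Laurent polynomials in $z=(z_1,\dots,z_d)$ by
\[
B_g(z)=A+\sum_{j\in U}D_jg(o,\dots,o)\,z^j,\qquad \Delta_g(z)=(\tr B_g(z))^2-4\det B_g(z).
\]
\end{definition}

For a finite set $\Lambda\subset V$ let $\Pi_\Lambda:M_V\to(\T^2)^\Lambda$ be the coordinate projection. We write $x_i=(q_i,p_i)$ for the standard coordinates on $\T^2$.

\begin{theoremA}
Let $g\in\GG$ and suppose that $\Delta_g$ is not a square in $\C[z_1^{\pm1},\dots,z_d^{\pm1}]$. Then for every finite set $\Lambda\subset\Z^d$ the marginal $(\Pi_\Lambda)_*\mu$ is equivalent to the Lebesgue measure on $(\T^2)^\Lambda$. The hypothesis holds outside a thin subset of $\GG$. In particular, it holds for
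\begin{equation}\label{example}
g=\Big(0,\ \eta\sum_{|j|=1}\sin2\pi(q_j-q_0)\Big)
\end{equation}
for every small $\eta\ne0$.
\end{theoremA}

We write $\dim\nu=s$ if $\log\nu(B_r(x))/\log r\to s$ as $r\to0$ for $\nu$-almost every $x$. By \cite{BPS}, $\dim\mu_L$ exists. The next theorem applies to all coordinate projections, and also to collective variables such as sums over blocks of sites.

\begin{theoremB}
There is a countable union $\mathcal E$ of thin sets such that for every $g\in\GG\setminus\mathcal E$, every $L$ and every continuous surjective homomorphism $\Pi:M_{V_L}\to\T^m$,
\[
\dim\Pi_*\mu_L=\min(m,\dim\mu_L).
\]
Moreover, $\Pi_*\mu_L$ is absolutely continuous if $m<\dim\mu_L$.
\end{theoremB}

For $m>\dim\mu_L$ the projection is singular, so the threshold is sharp. We make no claim about absolute continuity when $m=\dim\mu_L$. Note that for $m>N$ every unstable manifold projects to a set of measure zero, so in this range absolute continuity cannot come from single leaves.

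The following examples show that the non-degeneracy condition of \cite{BKL} is not sufficient even for two sites.

\begin{theoremC}
Let $k\ge1$, let $e\in\Z^d$ be a unit vector and suppose that $U\supset\{0,e,\dots,2ke\}$. There are arbitrarily small $g\in\GG$ for which every marginal of $\mu$ on at most $k$ sites is absolutely continuous, while the marginal on $\{0,e,\dots,ke\}$ is singular.
\end{theoremC}

Combining Theorem~B with an estimate of $\dim\mu_L$, we find that it is enough to discard a small fraction of the sites.

\begin{corollaryD}
There is a constant $C=C(A,U)$ such that for every $g\in\GG$ outside a countable union of thin sets and every $L$, the measure $\mu_L$ is singular, while $(\Pi_\Lambda)_*\mu_L$ is absolutely continuous for every $\Lambda\subset V_L$ with
\[
|\Lambda|<(1-C\|g\|_{C^2})N.
\]
In particular, if $C\|g\|_{C^2}N<1$, then all proper marginals of $\mu_L$ are absolutely continuous.
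\end{corollaryD}

The one-site theorem of \cite{BKL} is not contained in these results, since it has a weaker hypothesis and allows exponentially decaying interactions.

As in \cite{BKL}, the proofs exploit the fact that the unstable leaves are analytic and dense. For Theorem~A we show that a failure of the relevant rank condition at the fixed point makes an eigenvalue of $B_g(z)$ rational. In Theorem~B the position along the unstable leaf serves as the parameter in a Marstrand-type theorem, as in \cite{Led,LL}. The condition we verify is that two projected leaves differ either in position or in slope. It is a higher-dimensional form of the transversality used by Tsujii \cite{T} for solenoids and by Bara\'nski, B\'ar\'any and Romanowska \cite{BBR} for the Weierstrass graph; see \cite{PS} for the general method. The main point is to produce this transversality with an interaction of finite range.

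\section{Unstable leaves and SRB measures}\label{sec:back}

Let $e_u,e_s$ be eigenvectors of $A$ for $\lambda,\lambda^{-1}$. We lift $f$ to $(\R^2)^V$, write $x_i=x_i^ue_u+x_i^se_s$, and put $G(x)=f(x)-Ax$. Set $\varepsilon=\|g\|_{C^2}$. In this section the constants $C$ depend only on $A$ and $U$. The space $M_V$ carries the product topology and the product Lebesgue measure $\LL$.

The equation $x=A^{-1}(x'-G(x))$ can be solved by contraction in the supremum norm, so $f$ is a homeomorphism. For finite $V$ it is Anosov by the cone criterion. It is then conjugate to $A$, by structural stability along the segment from $0$ to $g$. Apart from the claims about analyticity, the next two lemmas hold for all $C^2$ couplings with $\varepsilon<\varepsilon_0$.

\begin{lemma}\label{shadow}
For every $y\in(\R^2)^V$ there is a unique backward $f$-orbit $(x(n))_{n\le0}$ such that $\delta(n)=x(n)-A^ny$ is uniformly bounded and $\delta^u(0)=0$. The map $\Phi_g(y)=x(0)$ induces a homeomorphism of $M_V$. The sequence $\delta\in\ell^\infty$ depends continuously on $g$ in the $C^2$ norm. If $y$ is replaced by $y+te_u$, where $t\in\R^S$ and $S\subset V$ is finite, then $\delta$ depends analytically on $(t,g)\in\R^S\times\GG$.
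\end{lemma}

\begin{proof}
The conditions on $\delta$ are equivalent to
\begin{equation}\label{perron}
\delta^u(n)=-\sum_{k=n}^{-1}\lambda^{n-k-1}G^u(x(k)),\qquad
\delta^s(n)=\sum_{k<n}\lambda^{k+1-n}G^s(x(k)),
\end{equation}
where $x(k)=A^ky+\delta(k)$. The right-hand side is a contraction of $\ell^\infty$ with constant $C\varepsilon$. This gives existence, uniqueness and continuity in $g$. The iterates converge uniformly in $y$, so $\Phi_g$ is continuous. It commutes with integer translations, and by \eqref{perron} it has the continuous inverse
\[
\Phi_g^{-1}(x)=x-\sum_{n\ge1}\lambda^{1-n}G^s(f^{-n}x)\,e_s.
\]
Finally, $A^k(te_u)=\lambda^kte_u$ is bounded for $k\le0$, and $g$ has a bounded holomorphic extension to a strip. Hence the contraction is analytic in $(\delta,t,g)$, and the analytic implicit function theorem applies.
\end{proof}

Define a continuous action of $\R^V$ on $M_V$ by
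\[
\varphi^t(\Phi_g(y))=\Phi_g(y+te_u).
\]
On the lift, $(\varphi^tx)^u=x^u+t$. Since $\R e_u$ is dense in $\T^2$, the subgroup of finitely supported vectors $t$ acts minimally.

We will use functions $B(x)=(B_{ij}(x))_{i,j\in V}$ which are covariant under translations of the lattice, with the norms
\[
\|B\|=\sum_j\sup_x|B_{0j}(x)|,\qquad \|DB\|=\sum_{j,\alpha}\sup_x|\partial_\alpha B_{0j}(x)|,
\]
where $\alpha$ runs over all coordinates $x^u_l,x^s_l$. The first norm is submultiplicative, is unchanged by composition with $f$, and bounds the operator norms on $\ell^1$ and $\ell^\infty$. By covariance, the sums do not change if one fixes the site of $j$ or of $\alpha$ instead of the row. Write
\[
Df=\begin{bmatrix}F_{uu}&F_{us}\\F_{su}&F_{ss}\end{bmatrix}.
\]
These blocks differ from $\lambda,0,0,\lambda^{-1}$ by at most $C\varepsilon$, and their derivatives have norm at most $C\varepsilon$. Put $\bar\lambda=(1+\lambda)/2$.

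\begin{lemma}\label{slope}
There is a covariant function $P$ with continuous entries and $\|P\|\le1$ such that
\begin{equation}\label{riccati}
P(fx)J(x)=F_{su}(x)+F_{ss}(x)P(x),\qquad\text{where } J=F_{uu}+F_{us}P.
\end{equation}
It has the following properties.
\begin{itemize}
\item[(a)] For finitely supported $\tau$, the derivative of $\varphi^tx$ with respect to $t$ in the direction $\tau$ is $(\tau,P(\varphi^tx)\tau)$. The derivative of $f^{-n}\varphi^tx$ has $\ell^1$ norm at most $2\bar\lambda^{-n}\|\tau\|_1$ for $n\ge0$.
\item[(b)] If $V$ is finite, then the unstable space $E^u(x)$ is the graph of $P(x)$, the function $P$ is $C^1$, and $\|DP\|\le C$.
\item[(c)] The values of $P$ (and of $DP$, if $V$ is finite) at $\Phi_g(y+te_u)$ are analytic in $(t,g)\in\R^S\times\GG$ and continuous in $g$ in the $C^2$ norm.
\item[(d)] If $V$ is finite and $G$ vanishes near $f^{-n}x$ for every $n\ge1$, then $P(x)=0$ and $DP(x)=0$.
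\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma_x(P)=(F_{su}+F_{ss}P)(F_{uu}+F_{us}P)^{-1}$. For $\|P\|\le1$ we have $\|\Gamma(P)\|\le\lambda^{-2}+C\varepsilon$, and the derivative
\[
\partial_P\Gamma\,[Q]=(F_{ss}-\Gamma(P)F_{us})\,Q\,(F_{uu}+F_{us}P)^{-1}
\]
has norm at most $\lambda^{-2}+C\varepsilon$. So the sequence $P_0=0$, $P_{n+1}(fx)=\Gamma_x(P_n(x))$ converges in norm to a solution of \eqref{riccati}, and $\|J^{-1}\|\le\bar\lambda^{-1}$.

For finite $V$,
\begin{equation}\label{DP}
DP_{n+1}(fx)=\big(\partial_x\Gamma_x+\partial_P\Gamma_x\,[DP_n(x)]\big)\,Df(x)^{-1},
\end{equation}
where the derivatives of $\Gamma_x$ are taken at $P_n(x)$. The free term has norm at most $C\varepsilon$. The linear part has norm at most $(\lambda^{-2}+C\varepsilon)(\lambda+C\varepsilon)\le\bar\lambda^{-1}$. Both converge as $n\to\infty$, so $DP_n$ converges uniformly. The graph of $P$ is invariant and expanded, which proves (b).

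The same estimates hold pointwise, with the norm given by the supremum of the row sums. Thus the values of $P$ and $DP$ along a backward orbit are the fixed points of contractions on spaces of bounded sequences, given by \eqref{riccati} and the limit of \eqref{DP}. The coefficients involve only $Dg$ and $D^2g$ along this orbit. Together with Lemma~\ref{shadow} this gives (c). In the situation of (d), the zero sequences are the fixed points.

Finally, the derivative of the backward orbit of $\varphi^tx$ in the direction $\tau$ is a bounded solution of the linearised equation whose $u$-component at time $0$ is $\tau$. Such a solution is unique, by the linear version of \eqref{perron}. By \eqref{riccati}, one solution is $(\tau(n),P(x(n))\tau(n))$, where $\tau(0)=\tau$ and $\tau(n)=J(x(n))^{-1}\tau(n+1)$. This proves (a).
\end{proof}

For finite $V$ the orbits of $\varphi$ are therefore the unstable leaves. Recall (see \cite{PeSi,LY}) that the conditional measures of $\mu_L$ on unstable plaques have densities $\rho$ with respect to $dx^u$ satisfying
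\begin{equation}\label{density}
\frac{\rho(\varphi^tx)}{\rho(x)}=\prod_{n\ge1}\frac{\det J(f^{-n}x)}{\det J(f^{-n}\varphi^tx)}.
\end{equation}

\begin{lemma}\label{quasi}
Let $\vartheta$ be one of the measures $\mu_L$, $\mu$, $\LL$. Then for every finitely supported $t$,
\[
e^{-C\|t\|_1}\vartheta\le\varphi^t_*\vartheta\le e^{C\|t\|_1}\vartheta.
\]
\end{lemma}

\begin{proof}
Suppose first that $V$ is finite. By Lemma~\ref{slope}, the flow in the $j$-th coordinate of $t$ is generated by a $C^1$ vector field with divergence $\sum_i\partial P_{ij}/\partial x_i^s$. This is bounded by $\|DP\|\le C$, which gives the claim for $\LL$. Next,
\[
|\partial_\alpha\log\det J|=|\tr(J^{-1}\partial_\alpha J)|\le\|J^{-1}\|\,\|DJ\|\le C.
\]
By Lemma~\ref{slope}(a), the logarithm of \eqref{density} is thus at most $C\|t\|_1$ in absolute value. Working in foliation boxes, we get the claim for $\mu_L$ and small $t$. The group law extends it to all $t$.

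Now let $V=\Z^d$. By uniqueness in Lemma~\ref{shadow}, the map $\Phi_g$ restricts on $L$-periodic configurations to the corresponding map for $V_L$. Let $t^L$ be the $L$-periodisation of $t$. As an element of $\R^{V_L}$ it has $\ell^1$ norm at most $\|t\|_1$. The vectors $t^L$ are bounded and converge to $t$ coordinatewise, so $\varphi^{t^L}\to\varphi^t$ uniformly on $M_{\Z^d}$. Hence the inequalities, tested on non-negative continuous functions, pass to weak limits. The measure $\mu$ is such a limit by definition, and $\LL$ is the limit of the Lebesgue measures on $M_{V_L}$.
\end{proof}

\begin{lemma}\label{spread}
Let $\vartheta$ be as in Lemma~{\rm\ref{quasi}}. Then $\vartheta$ has full support. Suppose that $R:M_V\to\R$ is continuous and not identically zero, and that $t\mapsto R(\varphi^tx)$ is analytic on $\R^S$ for every $x$ and every finite $S$. Then $R\ne0$ $\vartheta$-almost everywhere.
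\end{lemma}

\begin{proof}
By minimality and compactness, finitely many translates of a given non-empty open set by finitely supported vectors cover $M_V$. So the first claim follows from Lemma~\ref{quasi}. Take such a cover for the set $\{R\ne0\}$, and let $S$ contain the supports of the vectors used. For every $x$ the function $t\mapsto R(\varphi^tx)$ is not identically zero on $\R^S$, so it is non-zero almost everywhere. By the Fubini theorem, $\varphi^t_*\vartheta(\{R=0\})=0$ for almost every $t\in\R^S$, and Lemma~\ref{quasi} ends the proof.
\end{proof}

We also need the dimension theory of $\mu_L$. Let $\chi_l$ be its negative Lyapunov exponents, with multiplicities $n_l$. By Ledrappier and Young \cite{LY} and Barreira, Pesin and Schmeling \cite{BPS}, there are numbers $0\le\gamma_l\le n_l$ such that
\begin{equation}\label{LY}
h(\mu_L)=\sum_l|\chi_l|\gamma_l,\qquad\dim\mu_L=N+\sum_l\gamma_l.
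\end{equation}
Moreover, the entropy $h(\mu_L)$ is the sum of the positive exponents, counted with multiplicity.

\begin{lemma}\label{dim}
We have $\dim\mu_L\ge(2-C\varepsilon)N>N$. If $|\det Df|\ne1$ at some fixed point, then $\dim\mu_L<2N$, so $\mu_L$ is singular.
\end{lemma}

\begin{proof}
The absolute value of every exponent is within $C\varepsilon$ of $\log\lambda$. Hence $h(\mu_L)\ge N(\log\lambda-C\varepsilon)$, and the first claim follows from \eqref{LY}. If $\dim\mu_L=2N$, then $\gamma_l=n_l$ for all $l$. In this case $\mu_L$ is the equilibrium state of both $-\log|\det Df|_{E^u}|$ and $\log|\det Df|_{E^s}|$, and both potentials have pressure zero. They are then cohomologous \cite[Chapter~4]{Bo}, which gives $|\det Df|=1$ at every fixed point.
\end{proof}

\section{Proof of Theorem~{\rm A}}\label{sec:thmA}

We first reduce the problem to a rank condition at a single point. In the next proposition, either $V=\Z^d$, $\vartheta=\mu$ and $\Pi=\Pi_\Lambda$, or $V=V_L$, $\vartheta=\mu_L$ and $\Pi$ is as in Theorem~B.

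\begin{prop}\label{rank}
Suppose that for some $x_*\in M_V$ and some finite $S\subset V$, the map $\R^S\ni t\mapsto\Pi(\varphi^tx_*)$ is a submersion at $0$. Then $\Pi_*\vartheta$ is equivalent to the Lebesgue measure.
\end{prop}

\begin{proof}
Let $\psi_x(t)=\Pi(\varphi^tx)$ for $t\in\R^S$, and let $R(x)$ be the sum of the squares of the maximal minors of $D\psi_x(0)$. By Lemmas~\ref{slope} and~\ref{spread}, $R\ne0$ almost everywhere with respect to both $\vartheta$ and $\LL$. For a Borel set $E$ in the target, the Fubini theorem gives
\[
\int_{\R^S}\varphi^t_*\vartheta(\Pi^{-1}E)\,dt=\int|\psi_x^{-1}(E)|\,d\vartheta(x),
\]
where $|\cdot|$ denotes the Lebesgue measure. By Lemma~\ref{quasi}, the left-hand side vanishes if and only if $\Pi_*\vartheta(E)=0$.

If $R(x)\ne0$, then the analytic map $\psi_x$ is a submersion almost everywhere. Hence $|E|=0$ implies $|\psi_x^{-1}(E)|=0$, and so $\Pi_*\vartheta(E)=0$.

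Conversely, let $|E|>0$. Since $\Pi_*\LL$ is the Lebesgue measure, there is a point $x$ such that $R(x)\ne0$ and $\Pi(x)$ is a density point of $E$. As $x'\to x$, the maps $\psi_{x'}$ converge to $\psi_x$ in $C^1$ on compact sets. So for all $x'$ in a neighbourhood of $x$, the map $\psi_{x'}$ sends some regular point to $\Pi(x)$, and therefore $|\psi_{x'}^{-1}(E)|>0$. Since $\vartheta$ has full support, $\Pi_*\vartheta(E)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm A}]
We apply Proposition~\ref{rank} with $x_*=o$. At this point covariant matrices are convolution operators. Their symbols $\hat B(z)=\sum_jB_{0j}(o)z^j$ are continuous on the torus $|z_1|=\dots=|z_d|=1$, and the symbol of a product is the product of the symbols. The symbol of $Df(o)$ is $B_g(z)$, written in the basis $e_u,e_s$. By \eqref{riccati}, the vector $(1,\hat P(z))$ is an eigenvector of $B_g(z)$ with eigenvalue $\hat J=\hat F_{uu}+\hat F_{us}\hat P$. Hence
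\begin{equation}\label{disc}
(2\hat J-\tr B_g)^2=\Delta_g.
\end{equation}

Suppose that the rank condition fails for some $\Lambda$ and all $S$. Then the linear map $\tau\mapsto(\tau|_\Lambda,(P(o)\tau)|_\Lambda)$, defined on finitely supported vectors, is not onto. So there are row vectors $\omega,\omega'$ supported in $\Lambda$, not both zero, such that $\omega'+\omega P(o)=0$. Clearly, $\omega\ne0$. With $\hat\omega(z)=\sum_i\omega_iz^i$ we get $\hat\omega\hat P=-\hat\omega'$. It follows that
\[
W=\hat\omega\,(2\hat J-\tr B_g)=2\hat\omega\hat F_{uu}-2\hat\omega'\hat F_{us}-\hat\omega\tr B_g
\]
is a Laurent polynomial. By \eqref{disc}, $W^2=\hat\omega^2\Delta_g$ on the torus, and hence identically. The ring of Laurent polynomials has unique factorisation, so $\hat\omega$ divides $W$ and $\Delta_g$ is a square. This contradiction proves the first assertion.

For the coupling \eqref{example} we have $o=0$ and
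\[
\Delta_g(z)=(\tr A)^2-4+8\pi\eta A_{12}\sum_{|j|=1}(z^j-1).
\]
Here $A_{12}\ne0$, since $A$ is hyperbolic. The top degree in $z_1$ is $1$, so $\Delta_g$ is not a square.

Choose $n$ with $U\subset[-n,n]^d$. The exponents of $\Delta_g$ lie in $[-2n,2n]^d$, so those of a square root must lie in $[-n,n]^d$. Squaring defines a morphism between the corresponding projective spaces of Laurent polynomials. Therefore the squares form an algebraic set. Since $\Delta_g$ depends analytically on $g$, the example shows that the couplings for which it is a square form a thin set.
\end{proof}

\section{Transversality and proof of Theorem~{\rm B}}\label{sec:thmB}

Fix $V=V_L$ and $\Pi:M_V\to\T^m$. From now on, constants may depend on these data. If $m=2N$, then $\Pi$ is a finite covering and there is nothing to prove, so we assume $m<2N$. Let $K\subset\R^{2N}$ be the kernel of $D\Pi$. We write $K_\C$ for its complexification and $K_\C^\perp$ for the space of complex covectors $\xi=(\xi^u,\xi^s)$ which vanish on $K$.

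A \emph{jet} is a pair $(P,T)$, where $P$ is a real $N\times N$ matrix and $T$ is a linear map from $\R^{2N}$ to such matrices. The jet of $E^u$ at $x$ is $(P(x),DP(x))$.

\begin{definition}\label{def:trans}
For $m\le N$, a jet $(P,T)$ is \emph{transversal} if $\xi^u+\xi^sP\ne0$ for all non-zero $\xi\in K_\C^\perp$. For $m>N$, it is \emph{transversal} if for all non-zero $\xi\in K^\perp_\C$ and $v\in K_\C$ we have $v^s\ne Pv^u$ and
\[
\xi^u+\xi^sP\ne0\quad\text{or}\quad\xi^sT(v)\ne0.
\]
\end{definition}

The last condition says that if $E^u$ lies in the kernel of $\xi$, then it turns out of this kernel as one moves in any direction along the fibre of $\Pi$. We allow complex vectors to make the condition algebraic. The equations are homogeneous in $\xi$ and in $v$, so by elimination theory there is a real polynomial $Q$ on the space of jets such that
\[
Q(P,T)\ne0\iff(P,T)\text{ is transversal}.
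\]

We construct a transversal jet in three steps. First we allow arbitrary changes of coordinates. Then we write them as products of local ones. Finally, we realise the factors by one coupling, acting at different times along an orbit.

Let $\mathcal D$ be the Lie group of $2$-jets at $0$ of diffeomorphisms of $\R^{2N}$ fixing $0$. Let $E_0$ be the constant plane field $\{v^s=0\}$. For $\Psi$ near the identity, the jet at $0$ of the plane field $\Psi_*E_0$ is defined and depends only on the class of $\Psi$ in $\mathcal D$.

\begin{lemma}\label{dense}
The jet of $\Psi_*E_0$ is transversal for a dense set of $\Psi$ in a neighbourhood of the identity in $\mathcal D$.
\end{lemma}

\begin{proof}
We have $\Psi_*E_0=\ker DH$, where $H=(\Psi^{-1})^s$. Write $H(x)=H_1x+\frac12H_2(x,x)+o(|x|^2)$ with $H_2$ symmetric. The map $\Psi\mapsto(H_1,H_2)$ is open, so it is enough to find a dense set of good pairs $(H_1,H_2)$. For a dense set of $H_1$, the space $E=\ker H_1$ is in general position with respect to $K$. This settles the case $m\le N$, and gives $E\cap K=\{0\}$ for $m>N$.

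Let $m>N$ and fix such an $H_1$. The covectors vanishing on $E$ are $\xi=\zeta H_1$ with $\zeta\in\C^N$. Those which also vanish on $K$ form a space of dimension $N-\dim K=m-N$. Differentiating the identity $DH(x)(\tau,P(x)\tau)=0$ at $0$ in the direction $v$, we obtain
\[
\xi^sT(v)\tau=-\zeta H_2\big(v,(\tau,P\tau)\big).
\]
So transversality fails if and only if $\zeta H_2(v,\cdot)$ vanishes on $E$ for some non-zero $\zeta$ as above and some non-zero $v\in K_\C$.

For fixed $\zeta$ and $v$, this imposes $N$ independent linear conditions on a complex symmetric map $H_2$, because $H_2(v,\cdot)$ can be any linear map. The pairs $([\zeta],[v])$ form a projective variety of dimension
\[
(m-N-1)+(2N-m-1)=N-2.
\]
Hence the bad $H_2$ form a proper complex algebraic subset, and a dense set of real $H_2$ avoids it.
\end{proof}

Denote the coordinates $x_i^u,x_i^s$ by $w_\alpha$. A vector field is \emph{elementary at the site $i$} if it has the form $b\,\partial_\alpha$, where $w_\alpha$ is a coordinate at $i$ and $b$ is a monomial of degree $1$ or $2$ in the coordinates at the sites of $i+U$. Let $\exp(\tau Y)$ be the local flow of $Y$.

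\begin{lemma}\label{chow}
There are elementary fields $Y_1,\dots,Y_n$ and arbitrarily small vectors $(\tau_1,\dots,\tau_n)$ such that the jet of $\Psi_*E_0$ is transversal for
\begin{equation}\label{product}
\Psi=\exp(\tau_1Y_1)\circ\dots\circ\exp(\tau_nY_n).
\end{equation}
\end{lemma}

\begin{proof}
The Lie algebra of $\mathcal D$ consists of the vector fields vanishing at $0$, modulo terms of order three. We claim that it is generated by the elementary fields. For $\alpha\ne\gamma$ we have $[w_\gamma\partial_\beta,w_\beta\partial_\alpha]=w_\gamma\partial_\alpha$. Since $U$ contains the nearest neighbours of $0$, this yields all linear fields. The field $w_\alpha^2\partial_\alpha$ is elementary, and for $\beta,\gamma\ne\alpha$,
\[
[w_\beta\partial_\alpha,w_\alpha^2\partial_\alpha]=2w_\alpha w_\beta\partial_\alpha,\qquad
[w_\gamma\partial_\alpha,w_\alpha w_\beta\partial_\alpha]=w_\beta w_\gamma\partial_\alpha.
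\]
This yields all quadratic fields and proves the claim.

By the Chow--Rashevskii theorem, the images of the countably many maps $\R^n\to\mathcal D$ of the form \eqref{product} cover the identity component of $\mathcal D$. By Sard's theorem, one of these maps is a submersion at some point. Being analytic, it is a submersion at points arbitrarily close to $0$. Thus the image of every neighbourhood of $0$ has non-empty interior, and Lemma~\ref{dense} applies.
\end{proof}

\begin{prop}\label{generic}
For every $g\in\GG$ outside a thin set, the jet of $E^u$ is transversal at $\mu_L$-almost every point.
\end{prop}

\begin{proof}
Choose distinct numbers $a_i\in(1,\lambda)$, $i\in V$, and put $y=(a_ie_u)_{i\in V}$. Let $R(g)$ be the value of $Q$ on the jet of $E^u$ at $\Phi_g(y)$. By Lemma~\ref{slope}(c), $R$ is analytic on $\GG$ and continuous in the $C^2$ norm on the set of all $C^2$ couplings with $\varepsilon<\varepsilon_0$. If $R(g)\ne0$, then Lemma~\ref{spread}, applied to $x\mapsto Q(P(x),DP(x))$, gives the assertion. Since trigonometric polynomials are dense in $C^2$, it remains to find one $C^\infty$ coupling with $\varepsilon<\varepsilon_0$ and $R\ne0$.

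Put $y(k)=A^{-k}y=\lambda^{-k}y$ for $k\ge0$. The points $\lambda^{-k}a_ie_u\in\T^2$ are distinct and accumulate only at $0$. So the patterns
\[
\sigma_{k,i}=(y(k)_{i+j})_{j\in U}\in(\T^2)^U,\qquad k\ge0,\ i\in V,
\]
are distinct, and each has a neighbourhood containing no other pattern.

Take $Y_k,\tau_k$ from Lemma~\ref{chow}, with $Y_k$ elementary at the site $i_k$. Since $A$ is diagonal in our coordinates, $A_*Y_k=c_kY_k$ for some $c_k>0$. Let $\tau_k'=c_k^{1-k}\tau_k$. The map
\[
w\mapsto\exp(\tau_k'Y_k)(Aw)-Aw
\]
vanishes at $0$. Its only non-zero component is at the site $i_k$, and this component depends only on $(w_{i_k+j})_{j\in U}$. We regard it as a function near the origin of $(\R^2)^U$, translate it to $\sigma_{k,i_k}$, and multiply it by a cut-off function equal to $1$ near this pattern and to $0$ near all others. Let $g$ be the sum of these functions over $k=1,\dots,n$. The cut-off functions do not depend on the $\tau_k$, so $\|g\|_{C^2}<\varepsilon_0$ if the $\tau_k$ are small.

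The coupling $g$ vanishes at all patterns. Hence $(y(k))_{k\ge0}$ is a backward $f$-orbit and $\Phi_g(y)=y$. For $k>n$ the function $G$ vanishes near $y(k)$, so by Lemma~\ref{slope}(d) the fields $E^u$ and $E_0$ have the same jet at $y(n)$. For $1\le k\le n$, in coordinates centred at $y(k)$ and $y(k-1)$, the map $f$ equals $\exp(\tau_k'Y_k)\circ A$. Consequently, near $y(n)$,
\[
f^n=\exp(\tau_1'Y_1)\circ A\circ\dots\circ\exp(\tau_n'Y_n)\circ A=\Psi\circ A^n,
\]
with $\Psi$ given by \eqref{product}. Since $f$ preserves $E^u$ and $A$ preserves $E_0$, the jet of $E^u$ at $y$ is the jet of $\Psi_*E_0$ at $0$. It is transversal, so $R(g)\ne0$.
\end{proof}

Now we turn transversality into a projection theorem.

\begin{prop}\label{marstrand}
Let $N<m<2N$ and suppose that the jet of $E^u$ at $x_0$ is transversal. Then $x_0$ has a neighbourhood $W$ with the following properties. If $m<\dim\mu_L$, then $\Pi_*(\mu_L|_W)$ is absolutely continuous. If $m\ge\dim\mu_L$, then $\Pi_*(\mu_L|_W)$ vanishes on all Borel sets of Hausdorff dimension smaller than $\dim\mu_L$.
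\end{prop}

\begin{proof}
Put $k=m-N$. Since $E^u(x_0)\cap K=\{0\}$, there are affine coordinates $(w,y,z)\in\R^N\times\R^k\times\R^{N-k}$ centred at $x_0$ such that $E^u(x_0)$ is the $w$-space and $K$ is the $z$-space. In suitable affine coordinates on the target, $\Pi(w,y,z)=(w,y)$. Near $x_0$ the plane field $E^u$ is given by
\[
dy=Y\,dw,\qquad dz=Z\,dw,
\]
where $Y,Z$ are $C^1$ matrix functions vanishing at $x_0$.

Let $\xi\ne0$ be a covector in the variables $y$. The rows $\xi Y$ and $\xi^u+\xi^sP$ describe the restriction of $\xi$ to $E^u$ in two $C^1$ frames, and both vanish at $x_0$. Hence their derivatives at $x_0$ differ by an invertible matrix. By Definition~\ref{def:trans}, the $k\times N$ matrix $\partial_vY(x_0)$ therefore has rank $k$ for every non-zero $v$ in the $z$-space. By compactness, there is $\kappa>0$ such that for every unit vector $v=(v^y,v^z)$ in the $(y,z)$-space,
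\begin{equation}\label{alternative}
|v^y|>\kappa\quad\text{or}\quad\text{all $k$ singular values of $\partial_vY(x_0)$ are at least $2\kappa$.}
\end{equation}

Let $\Omega,\Omega'\subset\R^N$ be small balls centred at $0$. For $\sigma\in\Omega'$, write the unstable plaque through $(0,\sigma)$ as the graph of $h(\cdot,\sigma)=(h^y,h^z)(\cdot,\sigma)$ over $\Omega$. Let $W$ be the union of these plaques. For $\sigma\ne\sigma'$ put
\[
\delta=|\sigma-\sigma'|,\qquad v=(\sigma-\sigma')/\delta,\qquad D(w)=h^y(w,\sigma)-h^y(w,\sigma').
\]
Gronwall's inequality along rays gives $h(w,\sigma)-h(w,\sigma')=\delta(v+o(1))$. Since $Y$ is $C^1$, it follows that
\[
D(w)=\delta(v^y+o(1)),\qquad D'(w)=\delta(\partial_vY(x_0)+o(1)).
\]
The error terms tend to $0$ uniformly as $\Omega,\Omega'$ shrink, and we make them smaller than $\kappa/2$.

In the first case of \eqref{alternative}, $|D|\ge\kappa\delta/2$ on $\Omega$. In the second case, let $F$ be the orthogonal complement of the kernel of $\partial_vY(x_0)$. It has dimension $k$, and $|D(w)-D(w')|\ge\kappa\delta|w-w'|$ for all $w,w'\in\Omega$ with $w-w'\in F$. So every section of $\{|D|\le r\}$ parallel to $F$ has diameter at most $2r/(\kappa\delta)$. In both cases,
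\begin{equation}\label{sublevel}
\big|\{w\in\Omega:|D(w)|\le r\}\big|\le C\min\Big(1,\frac r{|\sigma-\sigma'|}\Big)^k\qquad\text{for } r>0.
\end{equation}

The chart $(w,\sigma)\mapsto(w,h(w,\sigma))$ is bi-Lipschitz. By \eqref{density}, in this chart $\mu_L|_W$ is comparable to a product $dw\times\nu$, up to a density bounded away from $0$ and $\infty$. Hence $\nu$ has dimension $\beta=\dim\mu_L-N$, which is positive by Lemma~\ref{dim}. Take $0<\alpha<\beta$ with $\alpha\le k$. Then $\nu$ is a countable sum of restrictions $\nu'$ with finite energy
\[
I_\alpha(\nu')=\iint|\sigma-\sigma'|^{-\alpha}\,d\nu'(\sigma)\,d\nu'(\sigma').
\]
Let $\theta$ be the image of $dw\times\nu'$ under $(w,\sigma)\mapsto(w,h^y(w,\sigma))$. If the images of $(w,\sigma)$ and $(w',\sigma')$ are within distance $r$, then $|w-w'|\le r$ and $|D(w)|\le Cr$. Therefore \eqref{sublevel} gives
\begin{equation}\label{corr}
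\int\theta(B_r(a))\,d\theta(a)\le Cr^N\iint\min\Big(1,\frac r{|\sigma-\sigma'|}\Big)^kd\nu'(\sigma)\,d\nu'(\sigma')\le Cr^{N+\alpha}I_\alpha(\nu').
\end{equation}

If $m<\dim\mu_L$, we can take $\alpha=k$. By \eqref{corr} and the Fatou lemma, $\liminf_{r\to0}r^{-m}\theta(B_r(a))$ is finite for $\theta$-almost every $a$. So $\theta$ is absolutely continuous by \cite[Theorem~2.12]{Mat}.

If $m\ge\dim\mu_L$, then every $\alpha\in(0,\beta)$ is allowed. By \eqref{corr}, $\theta$ has finite $s$-energy for all $s<N+\alpha$, so it vanishes on sets of dimension smaller than $N+\alpha$. Summing over $\nu'$ and letting $\alpha\to\beta$ ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm B}]
There are countably many pairs $(L,\Pi)$. Let $\mathcal E$ be the union of the corresponding thin sets from Proposition~\ref{generic}, and take $g\notin\mathcal E$.

If $m\le N$, then transversality at a point means that $D\Pi$ maps $E^u$ onto $\R^m$. By Proposition~\ref{rank}, $\Pi_*\mu_L$ is equivalent to the Lebesgue measure.

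If $N<m<2N$, then countably many neighbourhoods from Proposition~\ref{marstrand} cover a set of full measure. For $m<\dim\mu_L$ this gives absolute continuity, and hence $\dim\Pi_*\mu_L=m$. For $m\ge\dim\mu_L$, the measure $\Pi_*\mu_L$ vanishes on sets of dimension smaller than $\dim\mu_L$. So its lower local dimension is at least $\dim\mu_L$ almost everywhere \cite[Chapter~10]{F}. Its upper local dimension is at most $\dim\mu_L$ almost everywhere, because $\Pi$ is Lipschitz.
\end{proof}

\section{Proofs of Theorem~{\rm C} and Corollary~{\rm D}}\label{sec:thmC}

\begin{proof}[Proof of Theorem~{\rm C}]
For small $\eta\ne0$ consider the map
\begin{equation}\label{f0}
f_0(x)=Ax+(0,\eta\sin2\pi q)
\end{equation}
of $\T^2$. We have $\det Df_0(0)=1-2\pi\eta A_{12}$, which is positive and different from $1$. The proof of Lemma~\ref{dim}, applied to a single site, shows that the SRB measure $\nu_0$ of $f_0$ is singular. The unstable curves of $f_0$ are transverse to the vertical direction, so the law of $q$ under $\nu_0$ is absolutely continuous.

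Define
\[
\Psi(x)_i=\Big(q_i,\ p_i+\eta\sum_{l=0}^k(-1)^l\binom kl\sin2\pi q_{i+le}\Big).
\]
The inverse of $\Psi$ is obtained by changing the sign of $\eta$. Let $f_0^V$ be the map applying $f_0$ at every site. Then $f=\Psi\circ f_0^V\circ\Psi^{-1}$ has the form \eqref{f}. Its coupling $g$ is entire, depends only on the sites $0,e,\dots,2ke$, and tends to $0$ in $\BB$ as $\eta\to0$. Smooth conjugacies preserve SRB measures, so $\mu_L=\Psi_*\nu_0^{V_L}$ and $\mu=\Psi_*\nu_0^{\Z^d}$.

The map $x\mapsto\Psi^{-1}(x)_0$ depends only on the sites $0,e,\dots,ke$. It is a submersion, and it sends the marginal of $\mu$ on these sites to $\nu_0$. Hence this marginal is singular.

Now let $|\Lambda|\le k$. Consider the matrix $\mathsf M$ on $\Z^d$ whose non-zero entries are $\mathsf M_{i,i+le}=(-1)^l\binom kl$. We claim that its submatrix with rows in $\Lambda$ and columns outside $\Lambda$ has rank $|\Lambda|$. Otherwise there is a row vector $\omega\ne0$ such that both $\omega$ and $\omega\mathsf M$ are supported in $\Lambda$. Take a line parallel to $e$ which meets the support of $\omega$. The generating function of $\omega\mathsf M$ on this line is a non-zero Laurent polynomial in one variable with a root of multiplicity at least $k$ at $1$. By the Vandermonde determinant, it has at least $k+1$ non-zero coefficients. This contradicts $|\Lambda|\le k$.

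Let $x$ have law $\nu_0^{\Z^d}$. The variables $\sin2\pi q_j$, $j\notin\Lambda$, are absolutely continuous, mutually independent and independent of $\Pi_\Lambda x$. By the claim, the conditional law of the $p$-coordinates of $\Pi_\Lambda\Psi(x)$ given $\Pi_\Lambda x$ is absolutely continuous. The $q$-coordinates of $\Pi_\Lambda\Psi(x)$ are $(q_i)_{i\in\Lambda}$, which also have an absolutely continuous law. Therefore $(\Pi_\Lambda)_*\mu$ is absolutely continuous.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm D}]
For each $L$, the function $g\mapsto(\det Df(o))^2-1$ is analytic on $\GG$. It is not identically zero, since for the uncoupled map $f_0^{V_L}$ given by \eqref{f0} the determinant equals $(1-2\pi\eta A_{12})^N$. So by Lemma~\ref{dim}, all measures $\mu_L$ are singular for $g$ outside a countable union of thin sets. The same lemma gives $2|\Lambda|<\dim\mu_L$ whenever $|\Lambda|<(1-C\|g\|_{C^2})N$. It remains to apply Theorem~B to $\Pi=\Pi_\Lambda$.
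\end{proof}

\end{document}
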